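\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{thmcit}{Theorem}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{On Krammer's Representation as a Module\\ for the BMW Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Zinno's theorem that Krammer's representation
of the braid group is the irreducible representation of the
Birman-Murakami-Wenzl algebra labeled by a row of $n-2$ boxes. On
Krammer's module the elements $E_i$ have rank one, and the relations of
the algebra reduce to two identities on a single vector. A generating
vector then exhibits the module as a quotient of the required
irreducible one. The proof needs no dimension count, no basis of the
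irreducible module, and no separate irreducibility argument.
\end{abstract}

\section{Introduction}

Birman and Wenzl \cite{BW}, and independently Murakami \cite{M},
attached to the Kauffman polynomial a sequence of algebras $C_n(l,m)$,
now called the BMW algebras. Their irreducible representations
$V_{n,\mu}$ are labeled by Young diagrams, and each is a representation
of the braid group $B_n$.

Another representation of $B_n$, with parameters $q$ and $t$, comes
from topology. It appears in the work of Lawrence \cite{L}. Krammer
\cite{K} wrote down its matrices and proved it faithful for $n=4$. The
general case was settled in \cite{B} and \cite{K2}:

\begin{thmcit}{\bf (Bigelow, Krammer)}
With $q$ and $t$ indeterminates, Krammer's representation of $B_n$ has
trivial kernel for every $n$.
\end{thmcit}

Zinno \cite{Z} located this representation among the $V_{n,\mu}$. To
state his result, let $F=\mathbb{C}(\kappa,l)$ and put
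\begin{equation}\label{eqn:param}
m=\kappa+\kappa^{-1},\qquad q=-\kappa^{-2},\qquad t=\kappa^3l^{-1}.
\end{equation}
Note that $q$ and $t$ are algebraically independent.

\begin{Main}{\bf (Zinno)}
Let $n\geq2$, and let $\lambda$ be the Young diagram with one row of
$n-2$ boxes. The representation $\sigma_i\mapsto\kappa^{-1}G_i$ of
$B_n$ on the irreducible $C_n(l,m)$-module $V_{n,\lambda}$ is, in a
suitable basis, Krammer's representation with parameters $q$ and $t$.
\end{Main}

He drew two consequences.

\begin{cor}
Krammer's module has no nonzero proper invariant subspace.
\end{cor}

\begin{cor}
The map $\sigma_i\mapsto G_i$ embeds $B_n$ in $C_n(l,m)$, so $B_n$ acts
faithfully in the regular representation of the algebra.
\end{cor}

Zinno's proof finds the dimension of $V_{n,\lambda}$ from the Bratteli
diagram, chooses $\binom n2$ elements of the algebra, computes the
action of the generators on them in eight cases, and matches the
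outcome with Krammer's formulas. He reports an independent proof by
Jones, which I have not seen. Levaillant and Wales \cite{LW} also
compute the action inside the algebra case by case. Cohen, Gijsbers and
Wales \cite{CGW} extend the theorem to all simply laced spherical
types. They construct a version of Krammer's action with coefficients
in a Hecke algebra, show that it factors through the BMW algebra, and
prove the resulting modules irreducible.

The proof given here, like that of \cite{CGW}, lets the algebra act on
Krammer's module. It has two steps. In Section~3, Krammer's longest
formula is read as the definition of $E_i$, and the relations of the
algebra are reduced to two identities on one vector. In Section~4, the
left ideal $V_{n,\lambda}$ is applied to the vector $v_{n-1,n}$. This
vector generates Krammer's module, so we obtain a surjection from an
irreducible module, which must be an isomorphism.

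Only the facts that define the two sides of the theorem are quoted:
that Krammer's formulas give a representation of $B_n$, and the
description of the modules $V_{n,\mu}$, which \cite{Z} also uses.

\subsection{Acknowledgements}

Several ingredients are due to others. The parameters
(\ref{eqn:param}), and the use of Wenzl's idempotent to locate
$V_{n,\lambda}$, come from \cite{Z}. The rank-one property in Lemma~1
and the values of $E_i$ were computed from Krammer's matrices by Song
\cite[proof of Proposition~1]{S}, on the way to proving unitarity; they
also appear in \cite{LW}. That most BMW relations follow formally from
a few is well known \cite{W1,CGW}. What is offered here is the
short argument that assembles these into a proof of the theorem.

\section{Background and Definitions}

The group $B_n$ has generators $\sigma_1,\dots,\sigma_{n-1}$, subject to
$\sigma_i\sigma_j=\sigma_j\sigma_i$ for $|i-j|\geq2$ and
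$\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ for $|i-j|=1$.

\emph{Krammer's module} $K$ is the $F$-vector space with basis
$v_{ij}=v_{ji}$, indexed by the two-element subsets of $\{1,\dots,n\}$.
Write $u_i=v_{i,i+1}$. Krammer's representation (\cite{K}; see also
\cite[Section~5]{Z}) is the following action of $B_n$ on $K$, where
$j,k\notin\{i,i+1\}$:
\begin{align}
\sigma_iu_i&=tq^2u_i,\tag{A}\\
\sigma_iv_{jk}&=v_{jk},\tag{B}\\
\sigma_iv_{i+1,j}&=v_{ij},\tag{C}\\
\sigma_iv_{ij}&=(1-q)v_{ij}+qv_{i+1,j}+q(q-1)c_{ij}u_i.\tag{D}
\end{align}
Here $c_{ij}=1$ if $j<i$, and $c_{ij}=t$ if $j>i+1$.

The \emph{BMW algebra} $C_n=C_n(l,m)$ is generated over $F$ by
invertible elements $G_1,\dots,G_{n-1}$, with $C_0=C_1=F$. Set
\begin{equation}\label{eqn:E}
E_i=m^{-1}(G_i+G_i^{-1})-1,\qquad \delta=m^{-1}(l+l^{-1})-1\neq0.
\end{equation}
The $G_i$ satisfy the braid relations and the following relations, in
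which $|i-j|=1$. We use the full, redundant list given in \cite{Z}.
\begin{gather}
G_iE_i=E_iG_i=l^{-1}E_i,\quad E_i^2=\delta E_i,\quad
 G_i^2=m(G_i+l^{-1}E_i)-1,\label{eqn:one}\\
G_jG_iE_j=E_iG_jG_i=E_iE_j,\qquad E_jE_iE_j=E_j,\label{eqn:key}\\
E_iG_jE_i=lE_i,\label{eqn:loop}\\
\begin{gathered}
G_jE_iE_j=G_i^{-1}E_j,\qquad E_jE_iG_j=E_jG_i^{-1},\\
G_jE_iG_j=G_i^{-1}E_jG_i^{-1}.
\end{gathered}\label{eqn:rest}
\end{gather}
The quotient by the ideal generated by the $E_i$ is the Hecke algebra
$H_n$, in which $(G_i-\kappa)(G_i-\kappa^{-1})=0$.

The irreducible modules receive their labels from the structure theorem
of \cite{BW,W1}. Part (b) is the correspondence of
\cite[Proposition~1.2]{W2}; a recent account is \cite[Section~3]{GW}.

\begin{thmcit}{\bf (Birman-Wenzl)}
The algebra $C_n$ is semisimple. Its irreducible modules $V_{n,\mu}$
correspond to the Young diagrams $\mu$ with $n,n-2,n-4,\dots$ boxes, as
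follows.

(a) If $\mu$ has $n$ boxes, $V_{n,\mu}$ is the irreducible $H_n$-module
labeled by $\mu$.

(b) If $\mu$ has fewer than $n$ boxes, and $p\in C_{n-2}$ is an
idempotent with $C_{n-2}\,p\cong V_{n-2,\mu}$, then
$V_{n,\mu}\cong C_nE_{n-1}p$.
\end{thmcit}

In (a), a single row labels the one-dimensional module
$G_i\mapsto\kappa$, and a single column labels $G_i\mapsto\kappa^{-1}$.

\section{Explicit form of the algebra action}

In this section $G_i$ denotes the operator $\kappa\sigma_i$ on $K$, and
$E_i$ the operator defined from it by (\ref{eqn:E}). Thus the $G_i$
satisfy the braid relations, and $E_i$ commutes with $\sigma_i$. Since
$\kappa tq^2=l^{-1}$, formula (A) gives
\begin{equation}\label{eqn:eigen}
G_iu_i=l^{-1}u_i,\qquad E_iu_i=\delta u_i.
\end{equation}

\begin{lemma}
The image of $E_i$ is the line $Fu_i$. For $1\leq i\leq n-2$,
$$E_iu_{i+1}=\kappa^2u_i,\qquad E_{i+1}u_i=\kappa^{-2}u_{i+1}.$$
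\end{lemma}

\begin{proof}
As $\kappa^{-1}=-q\kappa$ and $m=\kappa(1-q)$, the definition of $E_i$
reads
$$(1-q)E_i=\sigma_i-(1-q)-q\sigma_i^{-1}.$$
Let $j,k\notin\{i,i+1\}$. By (B), $E_iv_{jk}=0$. By (C),
$v_{i+1,j}=\sigma_i^{-1}v_{ij}$, so (D) is exactly the first of the
equations
$$E_iv_{ij}=-qc_{ij}u_i,\qquad E_iv_{i+1,j}=-(tq)^{-1}c_{ij}u_i.$$
The second follows on applying $\sigma_i^{-1}$ and using (A). Together
with (\ref{eqn:eigen}), this covers every basis vector, so the image is
$Fu_i$. The second equation with $j=i+2$ gives $E_iu_{i+1}=-q^{-1}u_i$.
The first, with $(i+1,i)$ in place of $(i,j)$, gives
$E_{i+1}u_i=-qu_{i+1}$. Finally, $-q=\kappa^{-2}$.
\end{proof}

\begin{thm}
The operators $G_i=\kappa\sigma_i$ make $K$ a $C_n$-module.
\end{thm}

\begin{proof}
Since $E_i$ has image $Fu_i$, the first two relations in
(\ref{eqn:one}) follow from (\ref{eqn:eigen}). The third is then the
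definition of $E_i$ multiplied by $mG_i$.

We turn to (\ref{eqn:key}). By the braid relation, $G_jG_i$ conjugates
$G_j$ to $G_i$, hence $E_j$ to $E_i$. So $G_jG_iE_j=E_iG_jG_i$. Since
$E_j$ has image $Fu_j$, the remaining equalities amount to
$$G_jG_iu_j=E_iu_j,\qquad E_jE_iu_j=u_j.$$
Take $j=i+1$. The second identity is immediate from Lemma~1. So is the
first, because two applications of (C) give
$$G_{i+1}G_iu_{i+1}=\kappa^2\sigma_{i+1}v_{i,i+2}=\kappa^2u_i.$$
This proves (\ref{eqn:key}) for the ordered pair $(i,i+1)$. Conjugation
by $G_iG_{i+1}G_i$ interchanges $G_i$ with $G_{i+1}$, and so $E_i$ with
$E_{i+1}$. Hence (\ref{eqn:key}) also holds for the pair $(i+1,i)$.

The other relations are formal consequences. For (\ref{eqn:loop}),
$$E_iG_jE_i=l(E_iG_jG_i)E_i=lE_iE_jE_i=lE_i.$$
With the inverses cleared, (\ref{eqn:rest}) says that each of
$$(G_iG_jE_i)E_j,\qquad E_j(E_iG_jG_i),\qquad (G_iG_jE_i)G_jG_i$$
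equals $E_j$. By (\ref{eqn:key}), each equals $E_jE_iE_j=E_j$.
\end{proof}

\section{Identifying the Krammer representation}

\begin{proof}[Proof of the Main Theorem]
Regard $K$ as a $C_n$-module by Theorem~1, and let $u=v_{n-1,n}$. This
vector generates $K$, since for $i<j$ formula (C) gives
$$v_{ij}=(\sigma_j\sigma_{j+1}\cdots\sigma_{n-1})
         (\sigma_i\sigma_{i+1}\cdots\sigma_{n-2})\,u,$$
where empty products are $1$.

The module $V_{n-2,\lambda}$ is given by the character
$\chi\colon C_{n-2}\to F$ with $\chi(G_k)=\kappa$. Choose an idempotent
$p$ with $C_{n-2}\,p\cong V_{n-2,\lambda}$. Then $p=p^2=\chi(p)p$, so
$\chi(p)=1$. By (B), the generators $G_1,\dots,G_{n-3}$ of $C_{n-2}$
multiply $u$ by $\kappa$. Thus $C_{n-2}$ acts on $u$ through $\chi$, and
in particular $pu=u$.

Now consider the homomorphism of $C_n$-modules
$$\Phi\colon V_{n,\lambda}\cong C_nE_{n-1}p\longrightarrow K,\qquad
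 x\longmapsto xu.$$
Its image contains $E_{n-1}pu=\delta u$, which generates $K$, so $\Phi$
is onto. Its domain is irreducible, so $\Phi$ is an isomorphism. In the
basis $\Phi^{-1}(v_{ij})$, the elements $\kappa^{-1}G_i$ therefore act
by (A)--(D).
\end{proof}

\begin{proof}[Proof of the corollaries]
The $G_i^{\pm1}$ generate $C_n$, so a $B_n$-invariant subspace of $K$ is
a $C_n$-submodule. This gives Corollary~1. For Corollary~2, suppose a
braid maps to $1\in C_n$. The character $G_i\mapsto\kappa$ shows that
its exponent sum is zero. The rescaling by $\kappa$ then has no effect
on it, so it acts trivially in Krammer's representation. By the theorem
of Bigelow and Krammer, it is the trivial braid.
\end{proof}

\begin{rmk}
The only property of $\lambda$ we used is that each $G_k$ acts on
$V_{n-2,\lambda}$ by $\kappa$. Replacing $\kappa$ by $\kappa^{-1}$ thus
gives the Main Theorem for a single column. The proof also applies
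unchanged to nonzero complex values of $\kappa$ and $l$ for which
$m\neq0$, $\delta\neq0$, and the Birman-Wenzl description of the modules
holds.
\end{rmk}

\begin{rmk}
Zinno's explicit basis can be read off from $\Phi$. His vectors are
$T_{ij}=G_i\cdots G_{j-2}E_{j-1}\cdots E_{n-1}p$ for $i<j$. Lemma~1 and
(C) give
$$\Phi(T_{ij})=\delta\kappa^{2(n-j)}G_i\cdots G_{j-2}u_{j-1}
 =\delta\kappa^{2n-1-i-j}v_{ij}.$$
Up to one common scalar, this is his identification
$v_{ij}=\kappa^{i+j}T_{ij}$. His formula
$\dim V_{n,\lambda}=\binom n2$ follows as well.
\end{rmk}

\end{document}
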